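# On the block maxima method: short proofs of the quantile expansion and of the PWM limit theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira and de Haan [*Ann. Statist.* **43** (2015) 276–298] justified the block maxima method by a weighted Gaussian expansion of the quantile process of the maxima. From it they derived the asymptotic normality of the probability weighted moment (PWM) estimators. We give short proofs of both results under the original assumptions, bias included. No strong approximation is used, and the one uniform bound needed from second-order regular variation is proved directly. The PWM limit is obtained without any process theory. We also correct an exponent in the published expansion and determine exactly when the printed version holds.

## 1. Introduction

The *block maxima* (BM) method fits an extreme value distribution to the maxima of $k$ blocks of $m$ observations each. The fitted model is correct only in the limit $m\to\infty$, so the asymptotic theory must account for a bias as well as for sampling error.

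Ferreira and de Haan (2015), henceforth FdH, supplied such a theory for i.i.d. data. Their Theorem 2.1 expands the quantile process of the maxima. Their Theorems 2.2 and 2.3 deduce the limit laws of the empirical weighted moments and of the PWM estimators of Hosking, Wallis and Wood (1985). The expansion is also the basis of the likelihood theory of Dombry and Ferreira (2019). Its proof combines two substantial tools: a weighted approximation of uniform quantiles by Brownian bridges [Csörgő and Horváth (1993)], and uniform second-order inequalities of the type introduced by Drees (1998).

Other routes to the PWM limit have been proposed. The closest is that of Bobbia, Dombry and Varron (2021), who couple the sample with one from the limit model and carry over the known theory of $L$-statistics. They work out the PWM case for threshold exceedances without bias and indicate the BM analogue. Bücher and Zanger (2023) and Bücher and Staud (2024) treat time series, by empirical processes and by $U$-statistics, respectively. They assume absence of ties, bounded moments of the normalized maxima, and existence of the limiting bias. The hypotheses of FdH place no restriction on the left tail, and so do not imply such a moment bound. These three papers do not address the weighted expansion.

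Our proofs rest on three observations.

- It suffices to expand the quantile function once, at the block size $m$. The error then needs only a crude power bound, which follows by iterating one identity.
- The weight in the expansion contains an arbitrary $\varepsilon>0$. Convergence on compact sets, together with an $O_P$ bound for a smaller $\varepsilon$, therefore gives the required $o_P$ bound. Donsker's theorem and Doob's inequality provide these two facts.
- An empirical weighted moment is an average of maxima, and maxima commute with the quantile function. The moment thus splits exactly into a fixed $U$-statistic, a bias term, and a term that is negligible by dominated convergence.

The individual devices have precedents. The representation of the maxima by Fréchet variables is that of FdH. The $U$-statistic form of the moments is well known; see Bücher and Staud (2024) and Ben-Hamou, Naveau and Thomas (2023). Oorschot, Segers and Zhou (2023) use a similar split into a model part and a bias part for other statistics. Lemma 4.1 adapts the classical proofs of the uniform convergence theorem and of Potter's bounds [Bingham, Goldie and Teugels (1987)]. Lemma 4.2 is the classical partial-sum treatment of uniform quantiles in weighted metrics [cf. O'Reilly (1974), Shorack and Wellner (1986)].

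Section 2 states the results, with the same numbering as in FdH. Section 3 compares them with the published statements, one of which is false for part of its parameter range. All proofs are in Section 4. We do not revisit the applications in FdH to high quantiles and to the comparison with threshold methods.

## 2. The estimators and their limits

Let $X_1,\dots,X_k$ be the maxima of $k$ disjoint blocks of $m$ i.i.d. variables with distribution function $F$, and let $X_{1,k}\le\dots\le X_{k,k}$ be their order statistics. Let $V=(-1/\log F)^{\leftarrow}$. For $\gamma\in\mathbb R$, $\rho\le0$ and $x>0$, put
$$
h_\xi(x)=\int_1^x y^{\xi-1}\,dy,\qquad h=h_\gamma,\qquad H(x)=\int_1^x y^{\gamma-1}h_\rho(y)\,dy .
$$

**Condition 2.1** (Second-order condition). There are a positive function $a$ and a function $A$ of constant sign, tending to zero, such that for each $x>0$
$$
R_t(x):=\frac1{A(t)}\left(\frac{V(tx)-V(t)}{a(t)}-h(x)\right)\longrightarrow H(x),\qquad t\to\infty .
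$$

The functions $a$ and $|A|$ are then regularly varying with indices $\gamma$ and $\rho$ [de Haan and Ferreira (2006), Theorems B.2.1 and B.3.1]. Put $a_m=a(m)$ and $b_m=V(m)$. We assume that, as $n\to\infty$,
$$
m=m_n\to\infty,\qquad k=k_n\to\infty,\qquad \sqrt k\,A(m)\to\lambda\in\mathbb R. \tag{1}
$$

The expansion uses slightly adjusted normalizing functions. Given $a_0=a(1+o(A))$ and $A_0\sim A$, define $e_t$ by
$$
\frac{V(tx)-V(t)}{a_0(t)}=h(x)+A_0(t)\{H(x)+e_t(x)\}. \tag{2}
$$
Call $(a_0,A_0)$ *admissible* if $e_t\to0$ locally uniformly on $(0,\infty)$ and, for some positive constants $C,K,t_0$,
$$
|e_t(x)|\le Cx^{\gamma+1/4}(1+x^{-K})\qquad\text{whenever } t,\,tx\ge t_0. \tag{3}
$$
Lemma 4.1 shows that an admissible pair always exists.

The empirical weighted moments are
$$
\beta_r=\frac1k\sum_{i=1}^k\frac{(i-1)\cdots(i-r)}{(k-1)\cdots(k-r)}\,X_{i,k},\qquad r=0,1,2,\dots,
$$
with empty products equal to one. For $\xi<1$ put
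$$
D_r(\xi)=\frac{(r+1)^\xi\,\Gamma(1-\xi)-1}{\xi},\qquad d_r(\xi)=D_r(\xi)-D_0(\xi)=\Gamma(1-\xi)\,h_\xi(r+1).
$$
Here and below, values at zero are defined by continuity. The PWM estimators are given by
$$
\frac{h_{\hat\gamma}(3)}{h_{\hat\gamma}(2)}=\frac{3\beta_2-\beta_0}{2\beta_1-\beta_0},\qquad
\hat a=\frac{2\beta_1-\beta_0}{d_1(\hat\gamma)},\qquad
\hat b=\beta_0-\hat aD_0(\hat\gamma). \tag{4}
$$

### 2.1. Asymptotic normality

Write $L_k=[1/(k+1),\,k/(k+1)]$.

**Theorem 2.1.** *Assume Condition 2.1 and (1), and let $(a_0,A_0)$ be any admissible pair. On a suitably enlarged probability space there are Brownian bridges $B_n$ such that the remainder $\mathcal E_n$ in*
$$
\sqrt k\left(\frac{X_{\lceil ks\rceil,k}-b_m}{a_0(m)}-\frac{(-\log s)^{-\gamma}-1}{\gamma}\right)
=\frac{B_n(s)}{s(-\log s)^{1+\gamma}}+\sqrt k\,A_0(m)\,H\!\left(\frac1{-\log s}\right)+\mathcal E_n(s)
$$
*satisfies, for every $0<\varepsilon<1/2$ and uniformly in $s\in L_k$,*
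$$
\mathcal E_n(s)=w_\varepsilon(s)\,o_P(1),\qquad w_\varepsilon(s):=s^{-1/2-\varepsilon}(1-s)^{-1/2-\gamma-\varepsilon}.
$$

**Theorem 2.2.** *Assume Condition 2.1, (1) and $\gamma<1/2$. Then, jointly for $r=0,1,2,\dots$,*
$$
\sqrt k\left(\frac{(r+1)\beta_r-b_m}{a_m}-D_r(\gamma)\right)\to^d
Q_r:=(r+1)\int_0^1s^{r-1}(-\log s)^{-1-\gamma}B(s)\,ds+\lambda I_r .
$$
*Here $B$ is a Brownian bridge, $I_r=\{D_r(\gamma+\rho)-D_r(\gamma)\}/\rho$ if $\rho<0$, and $I_r=D_r'(\gamma)$ if $\rho=0$.*

For $r=1,2$ put
$$
\ell_r=\frac{d_r'(\gamma)}{d_r(\gamma)}=\frac{\log(r+1)}{1-(r+1)^{-\gamma}}-\frac1\gamma-\frac{\Gamma'(1-\gamma)}{\Gamma(1-\gamma)} .
$$

**Theorem 2.3.** *With the assumptions of Theorem 2.2,*
$$
\sqrt k\left(\hat\gamma-\gamma,\ \frac{\hat a}{a_m}-1,\ \frac{\hat b-b_m}{a_m}\right)\to^d(\Delta,\Lambda,\Xi),
$$
*where*
$$
\Delta=\frac1{\ell_2-\ell_1}\left(\frac{Q_2-Q_0}{d_2(\gamma)}-\frac{Q_1-Q_0}{d_1(\gamma)}\right),\qquad
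\Lambda=\frac{Q_1-Q_0}{d_1(\gamma)}-\ell_1\Delta,\qquad
\Xi=Q_0-D_0'(\gamma)\Delta-D_0(\gamma)\Lambda .
$$

## 3. Comparison with the published statements

FdH take $a_0$ and $A_0$ such that, for all $\eta,\delta>0$,
$$
|e_t(x)|\le\eta\max(x^{\gamma+\rho+\delta},x^{\gamma+\rho-\delta})
$$
once $t$ and $tx$ are large enough. Every such pair is admissible (take $\delta=1/4$), so Theorem 2.1 covers their normalization.

Their remainder, however, is printed with the weight
$$
\tilde w_\varepsilon(s)=s^{-1/2-\varepsilon}(1-s)^{-1/2-\gamma-\rho-\varepsilon},
$$
which is repeated in Dombry and Ferreira (2019). It equals $w_\varepsilon$ when $\rho=0$. In general the term $\rho$ must be deleted, because it would force the largest observation to be asymptotically normal.

**Proposition 3.1.** *Take the assumptions of Theorem 2.1 and $0<\varepsilon<1/2$. If $\varepsilon>-\rho$, then $\mathcal E_n=\tilde w_\varepsilon\,o_P(1)$ uniformly on $L_k$. If $\varepsilon\le-\rho$, this is false for every choice of the Brownian bridges.*

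Theorem 2.1 thus contains the published expansion in every case in which that expansion is true, and corrects it in the others.

Theorem 2.2 is the published statement. So is Theorem 2.3, after substituting $d_r$, $\ell_r$ and $D_0$. At $\gamma=0$, continuity gives $\Gamma'(1)-\frac12\log2$ for the coefficient of $\Delta$ in $\Lambda$, and $-\frac12\Gamma''(1)$ for its coefficient in $\Xi$. These two constants are misprinted in the separate display for $\gamma=0$ in FdH.

## 4. Proofs

Put
$$
z(s)=\frac1{-\log s},\qquad g=h\circ z,\qquad\text{so that}\qquad g'(s)=\frac{z(s)^{1+\gamma}}{s},\qquad (H\circ z)'=g'\cdot(h_\rho\circ z).
$$
Let $U_1,\dots,U_k$ be i.i.d. uniform on $(0,1)$. Then $Z_i=z(U_i)$ has the Fréchet distribution function $e^{-1/x}$, and $V(mZ_i)$ has distribution function $F^m$. We may therefore take $X_i=V(mZ_i)$. We write $Z$ for a generic Fréchet variable and $C$ for constants that may change from line to line.

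Fix an admissible pair and put $\lambda_n=\sqrt kA_0(m)$, so that $\lambda_n\to\lambda$. By (1) and the regular variation of $|A|$, the number $k$ is at most a power of $m$. Hence
$$
P\Big(\min_{i\le k}mZ_i<t_0\Big)\le ke^{-m/t_0}\to0. \tag{5}
$$
So (3) applies at $t=m$ to all the $Z_i$, with probability tending to one.

Two lemmas come first. The first uses Karamata's theorem that, for a regularly varying $f$ of index $\alpha$, the convergence $f(tx)/f(t)\to x^\alpha$ is locally uniform.

**Lemma 4.1.** *Under Condition 2.1, an admissible pair exists.*

*Proof.* Split $V(txy)-V(t)$ at $V(tx)$ and use $h(xy)=h(x)+x^\gamma h(y)$. This gives
$$
R_t(xy)=R_t(x)+c_t(x)h(y)+q_t(x)R_{tx}(y), \tag{6}
$$
where
$$
c_t(x)=\frac{a(tx)/a(t)-x^\gamma}{A(t)},\qquad q_t(x)=\frac{a(tx)A(tx)}{a(t)A(t)} .
$$
As $t\to\infty$, $q_t(x)\to x^{\gamma+\rho}$ locally uniformly. Taking $y=2$ in (6) shows that $c_t(x)$ converges for each $x$.

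*Local uniformity.* Let $t_j\to\infty$ and $x_j\to x>0$. Since $R_{t_j}\to H$ in Lebesgue measure on compact sets and $H$ is continuous, $R_{t_j}(x_j\,\cdot)\to H(x\,\cdot)$ in measure on $[1,2]$. Any subsequence thus has a further subsequence along which this convergence holds at two distinct points $y$. At these points, (6) shows that
$$
R_{t_j}(x_j)+c_{t_j}(x_j)h(y)\qquad\text{and}\qquad R_{t_j}(x)+c_{t_j}(x)h(y)
$$
have the same limit $H(xy)-x^{\gamma+\rho}H(y)$. As $h$ is injective, $R_{t_j}(x_j)-R_{t_j}(x)\to0$. Hence $R_t\to H$ locally uniformly.

*Growth.* Fix $p\in(\gamma,\gamma+1/4]$, with $p<0$ if $\gamma<0$. Choose $t_0$ and $\theta<2^p$ such that, for $t\ge t_0$, we have $q_t(2)\le\theta$ and the quantities $c_t(2)$, $c_t(1/2)$, $q_t(1/2)$ and $\sup_{[1/2,2]}|R_t|$ are bounded. For $j\ge0$ let
$$
\omega_j=\sup_{t\ge t_0}\ \sup_{y,y'\in[2^j,2^{j+1}]}|R_t(y)-R_t(y')|,\qquad
\mu_j=\sup\{|R_t(y)|:\ 2^{-j}\le y\le1,\ ty\ge t_0\}.
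$$
Identity (6) with $x=2$ and with $x=1/2$ gives, respectively,
$$
\omega_{j+1}\le C2^{j\gamma}+\theta\omega_j,\qquad \mu_{j+1}\le C\{1+|h(2^{-j})|+\mu_j\}.
$$
Thus $\omega_j=O(2^{jp})$, and $\mu_j$ grows at most geometrically. The pointwise limit $H$ inherits both bounds. The second bound is what (3) requires for $x\le1$.

*Normalization.* If $\gamma\ge0$, summing the $\omega_j$ from $j=0$ gives $|R_t(x)|+|H(x)|\le Cx^p$ for $x\ge1$. So $(a,A)$ itself is admissible.

If $\gamma<0$, sum the tail of the series instead. Each of $f=R_t$, $H$, $h$ has a finite limit $f(\infty)$, and $|f(x)-f(\infty)|\le Cx^p$ for $x\ge1$ and $t\ge t_0$. It follows that
$$
\eta(t):=\frac{R_t(\infty)-H(\infty)}{h(\infty)}\to0 .
$$
For large $t$ take $a_0=a(1+\eta A)$ and $A_0=aA/a_0$. Then $e_t=R_t-H-\eta(t)h$. This function vanishes at infinity, so $|e_t(x)|\le Cx^p$ for $x\ge1$. The term $\eta(t)h$ affects neither the local uniformity nor the power bound for $x\le1$. ∎

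**Lemma 4.2.** *The uniform order statistics and a Brownian bridge $B$ can be defined on one probability space so that $u=U_{\lceil ks\rceil,k}$ satisfies the following, uniformly in $s\in L_k$:*

1. *$\sqrt k(u-s)=B(s)+o_P(1)$;*
2. *the ratios $u/s$ and $(1-u)/(1-s)$, and their reciprocals, are $O_P(1)$;*
3. *$\sqrt k|u-s|+|B(s)|=\{s(1-s)\}^{1/2-\delta}O_P(1)$ for each $0<\delta<1/2$.*

*Proof.* Let $i=\lceil ks\rceil$ and $s_i=i/(k+1)$. Both $s$ and $s_i$ lie in $L_k$, and $|s-s_i|\le1/k$. Hence $s/s_i$ and $(1-s)/(1-s_i)$ lie in $[1/3,3]$, and $\sqrt k|s-s_i|\le2\{s(1-s)\}^{1/2}$. It therefore suffices to consider $s=s_i$.

Let $S_i$ be the partial sums of i.i.d. standard exponential variables. The uniform order statistics can be represented as $U_{i,k}=S_i/S_{k+1}$, and then
$$
\sqrt k\,(U_{i,k}-s_i)=\frac{\sqrt k}{S_{k+1}}\big\{(S_i-i)-s_i(S_{k+1}-k-1)\big\},\qquad 0\le i\le k+1. \tag{7}
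$$
By Donsker's theorem, the polygon taking these values at the points $s_i$ converges weakly in $C[0,1]$ to a Brownian bridge. Skorokhod's representation theorem gives versions that converge uniformly almost surely. This proves part 1.

The bound on $B$ in part 3 holds because $B$ is Hölder continuous of order $1/2-\delta$ and vanishes at $0$ and $1$. The remaining claims involve only the law of the order statistics. By the symmetry $U\mapsto1-U$, it suffices to bound $U_{i,k}/s_i$ above and below, and to bound (7) by $s_i^{1/2-\delta}O_P(1)$.

The first bound follows from the strong law, which gives $0<\inf_iS_i/i\le\sup_iS_i/i<\infty$ almost surely. For the second, apply Doob's inequality $E\max_{i\le N}(S_i-i)^2\le4N$ on dyadic ranges:
$$
E\max_{1\le i\le k+1}\frac{(S_i-i)^2}{i^{1-2\delta}}\le\sum_{j\ge0:\ 2^j\le k+1}\frac{4\cdot2^{j+1}}{2^{j(1-2\delta)}}=O(k^{2\delta}).
$$
Thus $|S_i-i|=\sqrt k\,s_i^{1/2-\delta}O_P(1)$ uniformly in $i\le k+1$. Inserting this in (7) completes the proof. ∎

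**Proof of Theorem 2.1.** Work on the space of Lemma 4.2, with $B_n=B$ and $X_{\lceil ks\rceil,k}=V(mz(u))$. To return to the original sample, draw $B_n$ from its conditional law given the ordered maxima.

By (2) and the mean value theorem for $g+A_0(m)H\circ z$, there is $v$ between $s$ and $u$ such that
$$
\mathcal E_n(s)=g'(v)\{1+A_0(m)h_\rho(z(v))\}\sqrt k\,(u-s)-g'(s)B(s)+\lambda_ne_m(z(u)). \tag{8}
$$
Fix $0<\tau<1/2$. By Lemma 4.2.1, $u-s$ and $v-s$ tend to zero uniformly in probability. Since $A_0(m)\to0$ and $e_m\to0$ locally uniformly, (8) gives
$$
\sup_{\tau\le s\le1-\tau}|\mathcal E_n(s)|\to^P0. \tag{9}
$$

Now let $\delta=\varepsilon/4$. For every real $\alpha$,
$$
z(y)^\alpha\le Cy^{-\delta}(1-y)^{-\alpha},\qquad 0<y<1,
$$
because $(1-y)z(y)$ tends to $1$ as $y\to1$ and is asymptotic to $1/|\log y|$ as $y\to0$. Also, $|h_\rho(x)|\le x^\delta/\delta+x^{\rho-1}$. With Lemma 4.2.2, (3) and (5), these inequalities give, uniformly on $L_k$,
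$$
\begin{aligned}
g'(v)+g'(s)&=s^{-1-\delta}(1-s)^{-1-\gamma}\,O_P(1),\\
h_\rho(z(v))&=\{s(1-s)\}^{-\delta}\,O_P(1),\\
e_m(z(u))&=s^{-\delta}(1-s)^{-\gamma-1/4}\,O_P(1).
\end{aligned}
$$
By Lemma 4.2.3, each term of (8) is then $w_{3\delta}(s)O_P(1)$. In other words,
$$
\mathcal E_n(s)/w_\varepsilon(s)=\{s(1-s)\}^{\delta}\,O_P(1).
$$
Outside $[\tau,1-\tau]$ the right side is at most $\tau^\delta O_P(1)$, where the $O_P(1)$ term does not depend on $\tau$. Use (9) and let $\tau\downarrow0$. ∎

**Proof of Theorem 2.2.** This proof needs neither Theorem 2.1 nor Lemma 4.2. For a function $f$ on $(0,\infty)$, define the average over subsets of $\{1,\dots,k\}$
$$
T_rf=\binom k{r+1}^{-1}\sum_{|J|=r+1}f\Big(\max_{i\in J}Z_i\Big),\qquad\text{so that}\qquad ET_rf=Ef((r+1)Z).
$$
Since $EZ^\xi=\Gamma(1-\xi)$, we have $ET_rh_\xi=D_r(\xi)$. Also $H=(h_{\gamma+\rho}-h_\gamma)/\rho$ for $\rho<0$ and $H=\partial h_\gamma/\partial\gamma$ for $\rho=0$, so $ET_rH=I_r$.

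Exactly $\binom{i-1}r$ of the sets $J$ have maximum $Z_{i,k}$, and $V$ is nondecreasing. Hence $(r+1)\beta_r=T_r[V(m\,\cdot)]$. By (2) and linearity,
$$
\sqrt k\left(\frac{(r+1)\beta_r-b_m}{a_0(m)}-D_r(\gamma)\right)=\sqrt k\,(T_rh-ET_rh)+\lambda_nT_rH+\lambda_nT_re_m. \tag{10}
$$

*The last term.* By (5), we may replace $e_m$ by $e_m1_{[t_0/m,\infty)}$. This function tends to zero pointwise and is dominated by the bound in (3). That bound is integrable, because $Z$ has finite moments of every real order below $1$. By dominated convergence and Markov's inequality, $T_re_m\to^P0$.

*The first two terms.* These are $U$-statistics with fixed kernels. The kernels are square integrable, since $\gamma<1/2$ and $|H|\le|hh_\rho|$. For $f=h$ or $f=H$, the projection of Hoeffding (1948) gives
$$
T_rf-ET_rf=\frac{r+1}k\sum_{i=1}^k\phi_r(U_i)+O_P(1/k), \tag{11}
$$
where $\phi_r(y)=Ef(z(\max(y,U_1,\dots,U_r)))-ET_rf$. Indeed, the error in (11) is the average over $J$ of
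$$
f\Big(\max_{i\in J}Z_i\Big)-ET_rf-\sum_{i\in J}\phi_r(U_i).
$$
These variables have conditional mean zero given any single $U_i$. Two of them are therefore uncorrelated unless their index sets share at least two elements, which happens for a proportion $O(k^{-2})$ of the pairs.

In particular, $T_rH\to^PI_r$. For $f=h$, we have $\phi_r'(s)=s^rg'(s)$ and $E\phi_r(U_1)=0$, whence
$$
\phi_r(U_1)=\int_0^1\big(s-1\{U_1\le s\}\big)\,s^rg'(s)\,ds .
$$
The process $s-1\{U_1\le s\}$ has the covariance function of $B$. Moreover, $\int_0^1\{s(1-s)\}^{1/2}g'(s)\,ds<\infty$ because $\gamma<1/2$. By Fubini's theorem, the variables $\phi_r(U_1)$, $r\ge0$, have the same covariances as the Gaussian variables $\int_0^1s^rg'(s)B(s)\,ds$.

The multivariate central limit theorem now shows that (10) converges to $Q_r$, jointly in $r$. Finally, $a_0(m)/a_m=1+o(k^{-1/2})$, so $a_0(m)$ may be replaced by $a_m$. ∎

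**Proof of Theorem 2.3.** Equations (4) say that
$$
\frac{(r+1)\beta_r-b_m}{a_m}=\frac{\hat b-b_m}{a_m}+\frac{\hat a}{a_m}D_r(\hat\gamma),\qquad r=0,1,2. \tag{12}
$$
For $x>1$, the derivative $\partial_\xi\log h_\xi(x)$ is the mean of $\log y$ under the density proportional to $y^{\xi-1}$ on $[1,x]$. It is therefore strictly increasing in $x$. Consequently $\ell_2>\ell_1$, and $h_\xi(3)/h_\xi(2)$ has a positive derivative in $\xi$.

It follows that $(\hat\gamma,\ \hat a/a_m,\ (\hat b-b_m)/a_m)$ is a fixed smooth function of the left sides of (12) near the point $(D_r(\gamma))_{r=0,1,2}$, where it takes the value $(\gamma,1,0)$. The delta method applies, and differentiating (12) shows that the limit solves
$$
Q_r=\Xi+D_r(\gamma)\Lambda+D_r'(\gamma)\Delta,\qquad r=0,1,2.
$$
Subtracting the equation for $r=0$ gives $(Q_r-Q_0)/d_r(\gamma)=\Lambda+\ell_r\Delta$ for $r=1,2$. The stated formulas follow. ∎

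**Proof of Proposition 3.1.** If $\varepsilon>-\rho$, apply Theorem 2.1 with $\varepsilon+\rho$ in place of $\varepsilon$, and note that $w_{\varepsilon+\rho}\le\tilde w_\varepsilon$.

Let $\varepsilon\le-\rho$ and take $s=k/(k+1)$. Then $\lceil ks\rceil=k$, $x:=z(s)\sim k$, and $Y:=Z_{k,k}/x\to^dZ$. Whatever the bridges, (2) shows that $\mathcal E_n(s)+g'(s)B_n(s)$ is distributed as
$$
\sqrt k\,x^\gamma h(Y)+\lambda_n\{H(xY)-H(x)\}+\lambda_ne_m(xY).
$$
The second term is $O_P(k^\gamma\log k)$ by the definition of $H$, and the third is $O_P(k^{\gamma+1/4})$ by (3). Hence
$$
k^{-1/2-\gamma}\{\mathcal E_n(s)+g'(s)B_n(s)\}\to^dh(Z).
$$
On the other hand, $k^{-1/2-\gamma}g'(s)B_n(s)$ is centered normal with variance tending to one.

Since $\tilde w_\varepsilon(s)=O(k^{1/2+\gamma})$, the bound $\mathcal E_n(s)=\tilde w_\varepsilon(s)o_P(1)$ would make $h(Z)$ standard normal. This is impossible, because $P(h(Z)\le0)=e^{-1}$. ∎
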